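\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\df}{\mathrm{d}}
\newcommand{\jbk}[1]{\langle {#1} \rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title{Isospectral domains for the Neumann-Poincar\'e operator in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the Neumann-Poincar\'e operator on a closed $C^{1,\alpha}$ surface tend to zero, and their decay is known to reflect the geometry of the surface. We prove that even the whole sequence of eigenvalues determines neither the shape nor the topology. Given finitely many smooth bounded domains in three dimensions with connected boundaries, we deform them, inside balls of arbitrarily small total diameter, into $C^{1,\alpha}$ domains which have exactly the same nonzero eigenvalues with the same multiplicities. The exponent $\alpha>0$ depends only on the number of domains. In particular, a topological ball can be isospectral to a solid torus.
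\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\Rbb^3$ be a bounded domain whose boundary is connected and of class $C^{1,\alpha}$ for some $\alpha>0$, and let $\nu_x$ be its outward unit normal. The Neumann-Poincar\'e (NP) operator of $\Omega$ is
\[
\Kcal^*[\varphi](x)=\frac1{4\pi}\int_{\p\Omega}\frac{(x-y)\cdot\nu_x}{|x-y|^3}\,\varphi(y)\,\df\sigma(y)\qquad(x\in\p\Omega).
\]
On $H^{-1/2}(\p\Omega)$ it is compact \cite{FKM}, and it is self-adjoint for the energy inner product \cite{KPS}. Its eigenvalues give the quasi-static plasmon resonances of a particle occupying $\Omega$, and they do not change under similarities of $\Rbb^3$. We call two domains \emph{isospectral} if their NP operators have the same nonzero eigenvalues $\lambda_j$ with the same multiplicities.

Much work has gone into reading the geometry of $\p\Omega$ from these numbers. If $\p\Omega$ is $C^{2,\alpha}$ and the eigenvalues are ordered by decreasing modulus, then Miyanishi \cite{Mi} proved that
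\begin{equation}\label{eq_weyl}
|\lambda_j|\sim\Big(\frac{3W-2\pi\chi}{128\pi}\Big)^{1/2}j^{-1/2},
\end{equation}
where $W$ is the Willmore energy and $\chi$ is the Euler characteristic. It follows that the ball is determined by its eigenvalues among such domains. The positive and negative eigenvalues of smooth surfaces are treated separately in \cite{MR}. For $C^{1,\alpha}$ boundaries, Fukushima, Kang and Miyanishi \cite{FKM} proved that $|\lambda_j|=o(j^{-\alpha/2+\delta})$ for every $\delta>0$, so slow decay reveals a rough boundary. A sharp isoperimetric inequality for the NP operator was recently obtained by Colbrook and Sadeghi \cite{CS}.

Behind these results is the inverse spectral problem: do the eigenvalues determine the domain? Shape design from NP eigenvalues is studied in \cite{ACLZ}. In the plane the eigenvalues are invariant under M\"obius transformations \cite{Sch}, and we refer to Ammari and Colbrook \cite{AC} for recent work on the planar problem. In three dimensions there is no such invariance. The transplantation method, which gives isospectral drums \cite{GWW}, does not seem to apply either, because the NP operator involves the whole exterior of the domain. To our knowledge, no pair of non-similar isospectral domains in $\Rbb^3$ was known.

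The main result of this paper is that such pairs exist, and that their shapes can be chosen almost at will.

\begin{theo}\label{theo_main}
For every integer $m\ge2$ there is $\alpha\in(0,1)$ with the following property. Let $\Omega_1,\dots,\Omega_m$ be bounded domains in $\Rbb^3$ with connected $C^\infty$ boundaries, and let $\varepsilon>0$. Then there are $C^{1,\alpha}$ diffeomorphisms $F_1,\dots,F_m$ of $\Rbb^3$ such that the domains
\[
F_1(\Omega_1),\ \dots,\ F_m(\Omega_m)
\]
are isospectral. Each $F_i$ satisfies $|F_i(x)-x|<\varepsilon$ for all $x$, and it is the identity outside countably many balls whose diameters have sum less than $\varepsilon$.
\end{theo}

Taking handlebodies, or pairwise non-similar ellipsoids and a small $\varepsilon$, we obtain the following.

\begin{coro}\label{coro_main}
Let $m\ge2$ and let $\alpha$ be as above. There are $m$ isospectral $C^{1,\alpha}$ domains in $\Rbb^3$ whose boundaries have genus $0,1,\dots,m-1$. There are also $m$ isospectral $C^{1,\alpha}$ domains which are diffeomorphic to a ball and pairwise non-similar.
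\end{coro}

The proof is a back-and-forth construction. Since the problem is scale invariant, a tiny bump attached to a surface adds its own eigenvalues to the spectrum. We find bumps with one prescribed eigenvalue $t$ and with all other eigenvalues smaller than $|t|$ by a fixed factor. Whenever one domain has an eigenvalue which the others lack, we attach such a bump to each of the others. This creates new unmatched eigenvalues, but they are smaller, and the procedure is repeated. The interaction between the pieces is compensated exactly by Brouwer's theorem.

The difficulty is that a bump must be small compared with the gaps between eigenvalues. The limit is H\"older smooth only if these gaps are bounded below by a power of the eigenvalues. We therefore have to separate eigenvalues with polynomial bounds, and to do so without destroying the coincidences already achieved. This is Proposition \ref{prop_split}, the main technical result.

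Several ideas come from earlier work. We use Poincar\'e's variational formulation \cite{KPS}, and the first variation of an eigenvalue is that of Grieser \cite{Gr}. Spectrum produced by concentration at a point appears in \cite{BZ} for corners. The passage from approximate to exact eigenvalues by a fixed point theorem follows Colin de Verdi\`ere \cite{CdV}. Lemma \ref{lemm_matrix} is an estimate of the type introduced by Wegner \cite{We} and Minami \cite{Min} for random operators. The iteration is organized like those for $C^{1,\alpha}$ isometric embeddings \cite{CDS}.

The exponent $\alpha$ given by the proof is small, and we have not computed it. Whether there are non-similar isospectral domains in $\Rbb^3$ with $C^\infty$ boundaries remains open. The theorem makes no statement about the kernels of the NP operators.

The plan of the paper is as follows. Section \ref{sec_split} deals with the separation of eigenvalues. In section \ref{sec_bump} we construct the bumps and show how to attach them. Theorem \ref{theo_main} is proved in section \ref{sec_proof}. The appendix contains the elliptic estimates.

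\section{Separation of eigenvalues}\label{sec_split}

\subsection{Variational formulation and polynomial estimates}

We fix $\Omega_1,\dots,\Omega_m$ and put $H=\{x_3<0\}$. A domain $D$ is called \emph{$N$-regular} if $D=F(D_0)$, where $D_0\in\{\Omega_1,\dots,\Omega_m,H\}$, the map $F$ is a $C^\infty$ diffeomorphism of $\Rbb^3$ equal to the identity for $|x|\ge N$, and the derivatives of $F$ and $F^{-1}$ of orders $1$ to $10$ are bounded by $N$. If $D_0=H$, we call $D$ a \emph{bump}.

The letters $C,c$ denote positive constants which may change at each occurrence. They depend only on $m$ and, from section \ref{sec_bump} on, on a number $r<1$. The parameter $N$ is always larger than a threshold, which may also depend on the $\Omega_i$. A hypothesis such as $\tau\le N^{-C}$ means that the inequality holds with a sufficiently large $C$. We often apply a statement with a power of $N$ in place of $N$.

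Let $\Hcal$ be the completion of the real space $C_c^\infty(\Rbb^3)$ in the norm $\|u\|=\|\nabla u\|_{L^2}$. Put $\kappa_D=-1$ in $D$ and $\kappa_D=1$ outside $D$, and define a self-adjoint operator $T_D$ on $\Hcal$ by
\[
\jbk{T_Du,v}=\int_{\Rbb^3}\kappa_D\,\nabla u\cdot\nabla v\,\df x .
\]
It equals $1$ on the functions which vanish in $D$, and $-1$ on those which vanish outside $D$. The orthogonal complement $\Hcal_D$ of these two subspaces consists of the functions harmonic off $\p D$. They are the single layer potentials $\Scal[\varphi]$, where $\varphi$ is the jump of the normal derivative, and the jump relations give
\begin{equation}\label{eq_TK}
T_D\Scal[\varphi]=2\Scal\Kcal^*[\varphi]
\end{equation}
(see \cite{KPS}). By an \emph{eigenvalue of $D$} we mean an eigenvalue $\lambda$ of $T_D$ with $0<|\lambda|<1$. On a bounded domain with connected boundary, $1/2$ is a simple eigenvalue of $\Kcal^*$ and $-1/2$ is not an eigenvalue. So two such domains are isospectral if and only if they have the same eigenvalues in this sense. For the half-space, $T_H=0$ on $\Hcal_H$ by symmetry, and hence $T_H^3=T_H$.

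If $\Phi$ is bi-Lipschitz, the eigenvalue problem of $\Phi(D)$ pulls back to the form
\begin{equation}\label{eq_pull}
\int(\kappa_D-\lambda)A\nabla u\cdot\nabla v\,\df x,\qquad A=|\det\nabla\Phi|\,(\nabla\Phi)^{-1}(\nabla\Phi)^{-T}.
\end{equation}
This has the following consequence.
\begin{enumerate}[label=(P)]
\item If $\|\nabla\Phi-I\|_\infty\le\tau\le1/2$, then $T_{\Phi(D)}$ is unitarily equivalent to an operator within $C\tau$ of $T_D$. The unitary map is within $C\tau$ of $u\mapsto u\circ\Phi$.
\end{enumerate}

Let $u$ be an eigenfunction of $D$ with eigenvalue $\lambda$. On $\p D$ we denote its tangential gradient by $g[u]$, and we define $n[u]$ by
\[
\sqrt{1-\lambda^2}\;n[u]=(1-\lambda)\p_\nu u|_+=-(1+\lambda)\p_\nu u|_- .
\]
Here $+$ and $-$ indicate the limits from outside and inside. We extend $g$ and $n$ linearly to complex combinations of eigenfunctions. The next lemma is proved in the appendix.

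\begin{lemm}\label{lemm_poly}
\begin{enumerate}[label=(\roman*)]
\item If $D=F(D_0)$ with $D_0$ as above, and $F,F^{-1}$ are $N$-Lipschitz, then the eigenvalues of $D$ satisfy $|\lambda|\le1-N^{-C}$.
\item If $D$ is $N$-regular, then $T_D$ is compact on $\Hcal_D$, and the eigenvalues of $D$ satisfy $\sum\lambda^4\le N^C$.
\item Let $D$ be $N$-regular and $\dist(\lambda,\{0,\pm1\})\ge1/N$. If $u\in H^1(U)$ solves $\nabla\cdot(\kappa_D-\lambda)\nabla u=0$ in a ball $U$ of radius $1/N$, then $|\nabla u|+|\nabla^2u|\le N^C\|\nabla u\|_{L^2(U)}$ on both sides of $\p D$ in the concentric ball of half the radius.
\item Let $D$ be $N$-regular, and let $w$ be a complex combination of eigenfunctions with $|\lambda|\ge1/N$. Then $\|w\|\le N^C\sup\{|n[w](x)|:x\in\p D,\ |x|\le N^C\}$.
\end{enumerate}
\end{lemm}

We use (iii) together with an elementary interpolation inequality. If $|\nabla w|+|\nabla^2w|\le N^C$ on both sides of an $N$-regular boundary in a ball $U$ of radius $N^{-C}$, then at the center of $U$ the one-sided gradients satisfy
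\begin{equation}\label{eq_interp}
|\nabla w|\le N^C\|\nabla w\|_{L^2(U)}^{1/3}.
\end{equation}

For $g\in\Cbb^2$, $n\in\Cbb$ and real $\mu\ne0$, we define the \emph{symbol}
\[
S_\mu(g,n)=\Big(n^2-g\cdot g,\ \frac{g\otimes g+n^2I}{\mu}\Big).
\]
It is a pair consisting of a number and a symmetric $2\times2$ matrix. No complex conjugates are taken, here or in any other dot product. We write $S_\mu[w]=S_\mu(g[w],n[w])$, using an orthonormal frame of the tangent plane. For every real $\mu$ we put
\[
\Sigma_\mu=\big\{\big(\mu(n^2-g\cdot g),\ g\otimes g+n^2I\big):g\in\Cbb^2,\ n\in\Cbb\big\}.
\]
This set is invariant under multiplication by complex numbers and under changes of frame. It is the range of $S_\mu$ if $\mu\neq0$. The set $\Sigma_0$ contains $(0,Z)$ for every real symmetric $Z$.

\begin{lemm}\label{lemm_symbol}
We have $|g|^2+|n|^2\le C|g\otimes g+n^2I|$. If $|\mu|<|t|\le1$, then
\begin{equation}\label{eq_dist}
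\dist_t\big(S_t(0,1),\Sigma_\mu\big)\ge c\,(1-|\mu/t|),
\end{equation}
where $\dist_t$ refers to the norm $|(z,Z)|_t=|z|+|t||Z|$.
\end{lemm}

\begin{proof}
Since $(g_1\pm ig_2)^2=g_1^2-g_2^2\pm2ig_1g_2$, the trace-free part of $g\otimes g+n^2I$ controls $|g|^2$. This gives the first assertion. For the second, write a point of $\Sigma_\mu$ as $t^{-1}(\mu(n^2-g\cdot g),g\otimes g+n^2I)$, and let $d$ be its distance from $S_t(0,1)=(1,I/t)$. The matrix components give $|g|^2+|n^2-1|\le Cd$. The scalar components then give $|1-\mu/t|\le Cd$.
\end{proof}

\subsection{Effect of roughening the boundary}

Write $\Lambda=(-\Delta)^{1/2}$ on $\Rbb^2$. For $h\in C_c^\infty(\Rbb^2)$ let $G(h)$ be the matrix with entries $2\int(\Lambda^{-1}\p_ah)\,\p_bh$, $a,b=1,2$. We call a symmetric matrix $G$ \emph{admissible} if $G\ge\frac14(\tr G)I\ge0$.

Take a nonzero radial $h_*\in C_c^\infty(\Rbb^2)$ with integral zero. The matrix of $h_*(sx_1,x_2)$ is diagonal, and the ratio of its entries runs from $1$ to $\infty$ as $s$ does. Rotating and multiplying by constants, we find for each admissible $G$ a function $h_G$ with
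\[
\int h_G=0,\qquad G(h_G)=G,\qquad h_{sG}=\sqrt s\,h_G\quad(s\ge0).
\]
The functions $h_G$ with $\tr G=1$ form a bounded subset of $C_c^\infty$. We also fix $h_\circ\in C_c^\infty(\Rbb^2)$ with $2\int h_\circ=1$, and $\zeta\in C_c^\infty(\Rbb)$ with $\zeta(0)=1$.

Let $X\subset\p D$ be a finite set, whose points are called \emph{sites}. For each site $x$ let $p_x=(b_x,G_x)$, with $b_x\in\Rbb$ and $G_x$ admissible. Let $\tau>0$ be small. Near $x$ we use Cartesian coordinates $y=(y',y_3)$ with origin $x$, third axis $\nu_x$ and unit of length $\tau^3$, and we set
\[
\Phi(y)=y+\big(\tau^2h_{G_x}(y')+\tau^4b_xh_\circ(y')\big)\zeta(y_3)e_3 .
\]
Away from the sites, $\Phi$ is the identity. We call $\Phi(D)$ the \emph{roughening} of $D$ with parameters $p=(p_x)$ and $\tau$. Parameters and symbols are paired by $(b,G)\cdot(z,Z)=bz+\tr GZ$.

\begin{lemm}\label{lemm_rough}
Let $D$ be $N$-regular. Suppose that there are at most $N$ sites, with mutual distances at least $1/N$, that $|p_x|\le N$, and that $\tau\le N^{-C}$. Let $\mathcal I\subset\{1/N\le|\lambda|<1\}$ be a closed interval of length at most $N\tau$, whose distance from all the eigenvalues of $D$ outside $\mathcal I$ is at least $\tau$. Let $E$ be the span of the eigenfunctions with eigenvalues in $\mathcal I$. Fix $\mu\in\mathcal I$ and define a symmetric operator $V_p$ on $E$ by the quadratic form
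\[
V_p(u)=\sum_{x\in X}p_x\cdot S_\mu[u](x).
\]
Then the eigenvalues of $\Phi(D)$ within $\tau/3$ of $\mathcal I$, counted with multiplicity, are those of
\[
T_D|_E+\tau^{13}V_p
\]
up to errors of at most $N^C\tau^{14}$. Moreover, for each corresponding normalized eigenfunction there is a unit vector in $E$ with the same $(g,n)$, up to $N^C\tau^{1/3}$, at all boundary points at distance at least $1/N$ from the sites.
\end{lemm}

\begin{proof}
Put $\rho=\tau^{13}$, and let $\lambda$ be within $\tau/3$ of $\mathcal I$. We may assume that $E\ne\{0\}$. The form \eqref{eq_pull} is represented by an operator $Q_\lambda=T_D-\lambda+P$ with $\|P\|\le N^C\tau^2$. The compression of $Q_\lambda$ to $E^\perp$ therefore has an inverse $R$ with $\|R\|\le C/\tau$. We extend $R$ by zero on $E$. The kernel of $Q_\lambda$ is isomorphic to that of the Schur complement
\[
\jbk{(T_D-\lambda)u,u}+\jbk{Pu,u}-\jbk{RPu,Pu}\qquad(u\in E),
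\]
which is strictly decreasing in $\lambda$ because $Q_\lambda$ is. So the assertion on the eigenvalues follows once we prove, for unit vectors $u\in E$, that
\begin{equation}\label{eq_schur}
\jbk{Pu,u}-\jbk{RPu,Pu}=\rho V_p(u)+O(N^C\tau\rho).
\end{equation}

We first compute for the half-space. For the map $y\mapsto y+a\psi(y)e_3$ with $\psi=h(y')\zeta(y_3)$, the matrix in \eqref{eq_pull} is $I+aA_1+a^2A_2+O(a^3)$, where
\begin{equation}\label{eq_A12}
A_1\xi\cdot\xi=\p_3\psi\,|\xi|^2-2\xi_3\nabla\psi\cdot\xi,\qquad A_2\xi\cdot\xi=|\nabla\psi|^2\xi_3^2 .
\end{equation}
Given real $(g,n)$, put $j=n\sqrt{1-\lambda^2}$, $\epsilon=\kappa_H-\lambda$ and $\xi=(g,j/\epsilon)$. The integral of $\nabla\psi$ over $\{\pm y_3>0\}$ is $\mp e_3\int h$. Hence
\begin{equation}\label{eq_first}
\int\epsilon A_1\xi\cdot\xi=2(n^2-g\cdot g)\int h .
\end{equation}
For the same reason, if $\int h=0$, then the left side vanishes for every field $\xi$ which is constant in each half-space.

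Let $\Ecal$ denote harmonic extension from the plane to both half-spaces. An integration by parts in each half-space gives
\[
\int\epsilon A_1\xi\cdot\nabla\phi=2\int_{\Rbb^2}(g\cdot\nabla h)\phi-j\int\nabla\psi\cdot\nabla\phi=\jbk{f,\phi},
\]
where $f=\Ecal[\Lambda^{-1}g\cdot\nabla h]-j\psi$. The solution of $(T_H-\lambda)v=f$ is
\[
v=-\lambda^{-1}\Ecal[\Lambda^{-1}g\cdot\nabla h-jh]-j\epsilon^{-1}(\psi-\Ecal[h]).
\]
Its gradient is bounded and decays like $|y|^{-3}$. Since $\int h\,g\cdot\nabla h=0$, we obtain, with $G=G(h)$,
\[
\jbk{v,f}=-\frac{Gg\cdot g+j^2\tr G}{\lambda}+j^2\int\frac{|\nabla\psi|^2}{\epsilon}-\frac{\lambda j^2\tr G}{1-\lambda^2}.
\]
It follows that
\begin{equation}\label{eq_second}
\int\epsilon A_2\xi\cdot\xi-\jbk{v,f}=\frac{Gg\cdot g+n^2\tr G}{\lambda}.
\end{equation}

We return to $D$. At a site $x$ we take $h=h_{G_x}$ and $(g,n)=(g[u],n[u])(x)$, and we put $f_x=\tau^5f(y)$ and $v_x=\tau^5v(y)$. These functions have norms at most $N^C\rho^{1/2}$, and
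\begin{equation}\label{eq_vdecay}
|\nabla v_x|\le N^C\tau^2(1+|y|)^{-3}.
\end{equation}
On the support of the perturbation, $D$ differs from its tangent half-space $H_x$ on a set of relative volume at most $N^C\tau^3$. Off that set, $\nabla u$ is within $N^C\tau^3$ of its one-sided limits at $x$, by Lemma \ref{lemm_poly}. These limits are within $N^C\tau$ of $\xi$. Using \eqref{eq_first} and the remark after it, we obtain
\begin{gather*}
\jbk{Pu,u}=\rho\sum_x\Big(b_x(n^2-g\cdot g)+\int\epsilon A_2\xi\cdot\xi\Big)+O(N^C\tau\rho),\\
\Big\|Pu-\sum_xf_x\Big\|\le N^C\tau\rho^{1/2}.
\end{gather*}
By \eqref{eq_vdecay}, both $(T_D-T_{H_x})v_x$ and the projection of $v_x$ to $E$ have norms at most $N^C\tau\rho^{1/2}$. Also $|\jbk{v_x,f_{x'}}|\le N^C\tau\rho$ for $x\ne x'$. Let $\tilde v$ be the projection of $\sum v_x$ to $E^\perp$. Then $e=Pu-Q_\lambda\tilde v$ satisfies $\|e\|\le N^C\tau\rho^{1/2}$, and
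\[
\jbk{RPu,Pu}=\jbk{\tilde v,Pu}+\jbk{\tilde v,e}+\jbk{Re,e}=\sum_x\jbk{v_x,f_x}+O(N^C\tau\rho).
\]
Now \eqref{eq_schur} follows from \eqref{eq_second}.

Finally, the pull-back of a perturbed eigenfunction is within $N^C\tau$ of a unit vector in $E$, because $\|RP\|\le N^C\tau$. The last assertion follows from Lemma \ref{lemm_poly} (iii) and \eqref{eq_interp}.
\end{proof}

\subsection{A level spacing estimate for matrices}

\begin{lemm}\label{lemm_matrix}
Let $\Theta(s)=\Theta_0+\sum_{l=1}^qs_lW_l$, $s\in[0,1]^q$, where $\Theta_0$ and $W_l$ are real symmetric $k\times k$ matrices. Suppose that, for some $\gamma>0$,
\begin{equation}\label{eq_nonull}
\max_l|W_lw\cdot w|\ge\gamma|w|^2\qquad\text{for all }w\in\Cbb^k .
\end{equation}
Let $Y\subset\Rbb$ be finite. Then the set of $s$ for which $\Theta(s)$ has two eigenvalues within $\delta$ of each other, or an eigenvalue within $\delta$ of $Y$, has measure at most $Cq(k^6+k\,\#Y)\delta/\gamma$.
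\end{lemm}

\begin{proof}
Take $w=u+iv$ in \eqref{eq_nonull}, with $u,v$ real and orthonormal. We see that for some $l$,
\begin{equation}\label{eq_alt}
|W_lu\cdot u-W_lv\cdot v|\ge\gamma\quad\text{or}\quad|W_lu\cdot v|\ge\gamma/2 .
\end{equation}
In particular, a multiple eigenvalue can always be split by a small change of $s$. So the discriminant of $\Theta(s)$ is a nonzero polynomial.

Consider a segment in the $l$-th coordinate direction on which the discriminant is not identically zero. On it there are analytic eigenvalues $\mu_i$ and analytic orthonormal eigenvectors $u_i$ \cite{Ka}. They satisfy
\[
W_lu_i\cdot u_i=\mu_i',\qquad W_lu_i\cdot u_j=(\mu_i-\mu_j)\,u_i'\cdot u_j\quad(i\ne j).
\]
The characteristic polynomial $\chi(s_l,\mu)$ has degree $k$. So $\mu_i$ takes almost every value at most $k$ times. Applying this to $\Theta\otimes I-I\otimes\Theta$, we see that $\mu_i-\mu_j$ takes almost every value at most $k^2$ times. Therefore
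\[
\int_{\dist(\mu_i,Y)\le\delta}|\mu_i'|\,\df s_l\le2k\,\#Y\delta,\qquad\int_{|\mu_i-\mu_j|\le\delta}|\mu_i'-\mu_j'|\,\df s_l\le2k^2\delta .
\]
The matrix $u_i\otimes u_i$ equals $\operatorname{adj}(\mu-\Theta)/\p_\mu\chi$ at $\mu=\mu_i$. We apply B\'ezout's theorem to the irreducible component of $\{\chi=0\}$ which contains the graph of $\mu_i$. It shows that a nonconstant entry of $u_i\otimes u_i$ takes each value at most $k^2$ times. Each entry thus has total variation at most $2k^2$, and $\int|u_i'|\,\df s_l\le2k^4$. Hence
\[
\int_{|\mu_i-\mu_j|\le\delta}|W_lu_i\cdot u_j|\,\df s_l\le2k^4\delta .
\]
By \eqref{eq_nonull} and \eqref{eq_alt}, at almost every point of the set in question one of these three integrands is at least $\gamma/2$ for some $l,i,j$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Separation under constraints}

We now consider several domains at once, with linear constraints on their large eigenvalues.

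\begin{defi}\label{defi_conf}
Let $2/N\le\eta\le1$. Consider a family of at most $N$ domains, all $N$-regular, with at most $N$ \emph{marked points} on their boundaries in the ball $|x|\le N$. An eigenvalue is called \emph{upper} if $|\lambda|>\eta$, and \emph{lower} otherwise. Let $\lambda_1,\dots,\lambda_K$ list the upper eigenvalues of all the domains, and let $\Bcal$ be a subspace of $\Rbb^K$. These data form an \emph{$(\eta,N)$-configuration} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item Each $\lambda_k$ is a simple eigenvalue of its domain, at distance at least $1/N$ from the other eigenvalues of that domain. No eigenvalue is within $1/N$ of $\pm\eta$.
\item Let $u_k$ be the normalized eigenfunction of $\lambda_k$. Put $S_k=S_{\lambda_k}[u_k]$ on the boundary of its domain, and $S_k=0$ on the other boundaries. Then for all $|\mu|\le\eta$ and $\beta\in\Bcal+i\Bcal$,
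\[
|\beta|\le N\max_{x\text{ marked}}\dist\Big(\sum_k\beta_kS_k(x),\ \Sigma_\mu\Big).
\]
\end{enumerate}
The \emph{constraint vector} is $\Pi(\lambda_1,\dots,\lambda_K)$, where $\Pi$ is the orthogonal projection onto $\Bcal$.
\end{defi}

Condition (C2) says that the variation of the constraints cannot imitate that of a lower eigenfunction.

We fix the sites for a given configuration as follows. On each boundary we take a net of mesh $N^{-C}$ in the ball $|x|\le N^C$. Let $X$ be the disjoint union of these nets. We choose it with at most $N^C$ points, separated from each other and from the marked points by a negative power of $N$. By Lemma \ref{lemm_poly}, if the mesh is fine enough, then
\begin{gather}
|\beta|\le2N\max_{x\in X}\dist\Big(\sum_k\beta_kS_k(x),\ \Sigma_\mu\Big),\label{eq_C2X}\\
\|w\|\le N^C\max_{x\in X}|n[w](x)|.\label{eq_seen}
\end{gather}
Here $\beta,\mu$ are as in (C2), and $w$ is any complex combination of eigenfunctions with $|\lambda|\ge1/(2N)$. Eigenfunctions of different domains are regarded as elements of a direct sum of copies of $\Hcal$.

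Define a linear map by
\[
\mathsf L(p)=\Pi\Big(\sum_{x\in X}p_x\cdot S_k(x)\Big)_{k=1}^K .
\]
For $\mu=0$ and real $\beta$, the estimate \eqref{eq_C2X} is a lower bound for the transpose of $b\mapsto\mathsf L(b,0)$. So there is a linear map $J$ from $\Bcal$ into the parameters of the form $(b,0)$ such that
\begin{equation}\label{eq_J}
\mathsf L(Jz)=z,\qquad\|J\|\le N^C .
\end{equation}

Suppose that we roughen all the domains, with $|p|$ bounded by a power of $N$ and $\tau\le N^{-C}$. By (P) and Lemma \ref{lemm_rough}, the new domains are $\tau^{-C}$-regular, and (C1) and (C2) hold with $2N$ in place of $N$. The constraint vector changes by
\begin{equation}\label{eq_change}
\tau^{13}\big(\mathsf L(p)+O(N^C\tau)\big).
\end{equation}
We use the following consequence of Brouwer's theorem. If $\Psi$ is a continuous map from the closed unit ball of $\Bcal$ to $\Bcal$ and $|\Psi(z)-z|\le d\le1$, then $\Psi$ has a zero with $|z|\le d$.

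\begin{prop}\label{prop_split}
Let an $(\eta,N)$-configuration and a set $Y\subset\Rbb$ with at most $N$ elements be given. There is a roughening with $\tau=N^{-C}$ which has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The constraint vector is unchanged.
\item The lower eigenvalues with $|\lambda|\ge2/N$ of all the domains, taken together, are simple. They are at distance at least $N^{-C}$ from each other and from $Y$.
\item The quantities $\|\nabla\Phi-I\|_\infty$, the total diameter of the balls in which the domains are modified, the changes of the eigenvalues, and the changes of $(g,n)$ at the marked points in the sense of Lemma \ref{lemm_rough}, are at most $1/N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let each $p_x$ range over a fixed small cube in $\Rbb^4$ centered at $(0,I)$, and put $\hat p=p-J\mathsf L(p)$. Then $\mathsf L(\hat p)=0$.

Divide the lower eigenvalues of all the domains into clusters, by cutting at the gaps of length at least $\tau$. Consider the clusters which meet $\{|\lambda|\ge1/N\}$. By Lemma \ref{lemm_poly} (ii) they contain at most $N^C$ eigenvalues in total and have diameters at most $N^C\tau$. Let $E$ be the span of the eigenfunctions in one of them, and let $\mu$ be one of its eigenvalues. For $w\in E+iE$ we have
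\[
V_{\hat p}(w)=\sum_{x\in X}p_x\cdot\Big(S_\mu[w](x)-\sum_k\beta_kS_k(x)\Big),
\]
where $\beta\in\Bcal+i\Bcal$ is defined by $\beta\cdot z=V_{Jz}(w)$ for $z\in\Bcal$. Let $d$ be the largest norm of the expressions in parentheses. Since $S_\mu[w](x)\in\Sigma_\mu$, the estimate \eqref{eq_C2X} gives $|\beta|\le2Nd$. It follows that $|S_\mu[w]|\le N^Cd$ on $X$. By Lemma \ref{lemm_symbol} and \eqref{eq_seen},
\[
\|w\|^2\le N^Cd .
\]

Thus the affine family $p\mapsto\tau^{-13}T|_E+V_{\hat p}$, where $T$ is the direct sum of the operators $T_D$, satisfies \eqref{eq_nonull} with $\gamma=N^{-C}$. We apply Lemma \ref{lemm_matrix} to every cluster. It gives one $p$ such that the eigenvalues of each of these matrices are at distance at least $\delta=N^{-C}$ from each other and from $\tau^{-13}Y$. The number $\delta$ does not depend on $\tau$.

Now roughen with the parameters $\hat p+Jz$, where $z\in\Bcal$ and $|z|\le1$. By \eqref{eq_change}, the constraint vector changes by $\tau^{13}(z+O(N^C\tau))$, and this change is continuous in $z$. So it vanishes for some $z$ with $|z|\le N^C\tau$. For this $z$, Lemma \ref{lemm_rough} shows that the new eigenvalues in each cluster are within $N^C\tau^{14}$ of those of $T|_E+\tau^{13}V_{\hat p}$. By (P), all new lower eigenvalues with $|\lambda|\ge2/N$ arise in this way, and different clusters stay $\tau/2$ apart. If $\tau$ is a sufficiently high negative power of $N$, we obtain (ii) with gaps $\tau^{13}\delta/2$, as well as (iii).
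\end{proof}

\section{Bumps with a prescribed eigenvalue}\label{sec_bump}

\subsection{Model bumps}

We call an eigenvalue of a bump \emph{dominant} if it is simple and all the other eigenvalues have smaller modulus.

\begin{prop}\label{prop_model}
Let $r<1$. There are constants $\theta<1$ and $C$ with the following property. For each $t$ with $0<|t|\le r$ there are a $C$-regular bump $B_t=\Psi_t(H)$, with $\|\nabla\Psi_t-I\|_\infty\le C|t|$, and a point $x_t\in\p B_t$, with $|x_t|\le C$, such that:
\begin{enumerate}[label=(\roman*)]
\item $t$ is a simple eigenvalue of $B_t$, and the other eigenvalues satisfy $|\lambda|\le\theta|t|$ and $\sum|\lambda/t|^4\le C$;
\item the normalized eigenfunction of $t$ has $g=0$ and $|n|\ge1/C$ at $x_t$;
\item every normalized eigenfunction, with eigenvalue $\lambda$, has $|g|+|n|\le C|t/\lambda|^C$ at $x_t$.
\end{enumerate}
\end{prop}

\begin{proof}
Reflecting the complement of a bump in the plane $x_3=0$ changes the signs of all its eigenvalues. So we may take $t>0$, and it is enough to realize $t$ or $-t$. Let $h$ be the convolution of a nonzero, nonnegative, radial function in $C_c^\infty(\Rbb^2)$ with itself. Then $h\ge0$, and $\hat h>0$ almost everywhere. Put $D_a=\{x_3<ah(x')\}$.

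We first treat small $t$. The domain $D_a$ is the image of $H$ under $x\mapsto x+ah(x')\zeta(x_3)e_3$. The point $0$ is isolated in the spectrum of $T_H$. By first order perturbation theory, the restriction of $a^{-1}T_{D_a}$ to $\Hcal_{D_a}$ is unitarily equivalent to $L+O(a)$, by a map within $O(a)$ of the pull-back. Here $L$ is the operator on $\Hcal_H$ given by the form $\int\kappa_HA_1\nabla u\cdot\nabla u$, with $A_1$ as in \eqref{eq_A12}. For harmonic $u$, the function $A_1\nabla u\cdot\nabla u$ is the divergence of $\psi(|\nabla u|^2e_3-2\p_3u\nabla u)$. So for $u=\Ecal[f]$,
\[
\jbk{Lu,u}=2\int_{\Rbb^2}h\,\big((\Lambda f)^2-|\nabla f|^2\big),\qquad\|u\|^2=2\int_{\Rbb^2}f\Lambda f .
\]
In terms of $|\xi|^{1/2}\hat f(\xi)\in L^2(\Rbb^2)$, the operator $L$ is a positive multiple of the integral operator with kernel
\[
\hat h(\xi-\xi')\,\frac{|\xi||\xi'|-\xi\cdot\xi'}{|\xi|^{1/2}|\xi'|^{1/2}} .
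\]
This kernel is positive almost everywhere, and $L$ is compact as a norm limit of compact operators. By the Perron-Frobenius-Jentzsch theorem, $\|L\|$ is a simple eigenvalue, its eigenfunction has $\hat f>0$, and $-\|L\|$ is not an eigenvalue. Hence for small $a$ the bump $D_a$ has a simple eigenvalue $t=a\|L\|+O(a^2)$, and the others satisfy $|\lambda|\le\theta t$ with a fixed $\theta<1$. By continuity every small $t>0$ occurs. We put $B_t=D_a$ and $x_t=(0,0,ah(0))$.

In graph coordinates, the NP kernel of $D_a$ is
\[
\frac a{4\pi}\,\frac{h(x')-h(y')-\nabla h(x')\cdot(x'-y')}{\big(|x'-y'|^2+a^2(h(x')-h(y'))^2\big)^{3/2}},
\]
multiplied by smooth area factors. So $a^{-1}\Kcal^*$ has the properties listed in the proof of Lemma \ref{lemm_poly} (ii), uniformly in $a$. In particular $\sum|\lambda/a|^4\le C$, and $a^{-1}\Kcal^*$ is uniformly bounded from $H^s(\Rbb^2)$ to $H^{s+1}(\Rbb^2)$ for each $s$. We apply $\lambda\varphi=2\Kcal^*[\varphi]$ four times to the density of a normalized eigenfunction and obtain $\|\varphi\|_{H^{7/2}}\le C|a/\lambda|^4$. This proves (iii). It also gives a uniform one-sided $C^2$ bound near $x_t$ for the eigenfunction of $t$. That eigenfunction is axially symmetric, so $g(x_t)=0$. By \eqref{eq_interp}, $|n(x_t)|$ tends to $\Lambda f(0)=c\int|\xi|\hat f>0$ as $a\to0$. This proves (ii).

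We next fix $t\in(0,1)$. We claim that there is a compact continuous family of bumps with dominant eigenvalues whose moduli cover a neighborhood of $t$.

Let $\varrho(a)$ be the largest modulus of an eigenvalue of $D_a$. It is continuous in $a$, and it tends to $0$ as $a\to0$. It tends to $1$ as $a\to\infty$. Indeed, let $u\in\Hcal_{D_a}$ have the boundary values $x_3$, and compare it with $\max(x_3,0)$ in $D_a$. The interior energy of $u$ is at most $Ca$. By the Sobolev inequality, its exterior energy is at least $ca^{7/3}-Ca$.

So we can choose $\tau\to0$ and $a_\tau\to a_0$ with $\varrho(a_\tau)=t-\tau^{13}$. Choose intervals of length $O(\tau)$ which contain $t$ and $-t$ respectively, and which are at distance at least $\tau$ from the remaining eigenvalues of $D_{a_\tau}$. Along a subsequence, orthonormal eigenfunctions for these intervals converge, together with their $(g,n)$. Their limits form orthonormal bases of subspaces $E_\pm$ of the eigenspaces of $D_{a_0}$ for $\pm t$. In these bases,
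\[
\Gamma_\tau=\tau^{-13}\big(t-|T_{D_{a_\tau}}|\big)
\]
is a diagonal matrix with least entry $1$. We may assume that $\Gamma_\tau^{-1/2}$ converges to a diagonal matrix $Q\ne0$ on $E_+\oplus E_-$.

For sites on $\p D_{a_0}$ and parameters $p$, let $U_p$ be the block diagonal matrix equal to $V_p$ on $E_+$ and to $-V_p$ on $E_-$, where $\mu=\pm t$. By Lemma \ref{lemm_poly} (iv), it is positive definite if $p_x=(0,I)$ at sufficiently many sites. Among all choices with $U_p>0$, take one which minimizes the multiplicity of the largest eigenvalue of $QU_pQ$.

We show that this multiplicity is one. By minimality, the compression of $QU_{p'}Q$ to the top eigenspace is a multiple of the identity, for every parameter $p'$ at every additional site. The top eigenspace splits according to $E_\pm$, and $Q$ is injective on it. If it contains orthonormal vectors $e,e'$ in the same space $E_\pm$, then $w=Q(e+ie')\ne0$ has $S_{\pm t}[w]\equiv0$. This contradicts Lemmas \ref{lemm_symbol} and \ref{lemm_poly} (iv). If it meets both spaces nontrivially, we obtain nonzero $u\in E_+$ and $v\in E_-$ with $S_t[u]\equiv-S_{-t}[v]$. The maximum of $|u|$ is attained on $\p D_{a_0}$. At that point $g[u]=0$, and $n[u]\ne0$ by the Hopf lemma. The matrix components of the symbols give $g[v]=0$ and $n[v]^2=n[u]^2$ there, whereas the scalar components give $n[v]^2=-n[u]^2$. This is again a contradiction.

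Normalize $p$ so that the largest eigenvalue of $QU_pQ$ is $1$. Move the sites vertically to $\p D_{a_\tau}$, and roughen with the parameters $sp$, where $|s-1|\le s_0$ and $s_0$ is small and fixed. By Lemma \ref{lemm_rough}, the moduli of the eigenvalues coming from the two intervals are $t+\tau^{13}(\omega+o(1))$, where $\omega$ runs over the eigenvalues of
\[
sU_p-\Gamma_\tau=\Gamma_\tau^{1/2}\big(sQU_pQ-I+o(1)\big)\Gamma_\tau^{1/2}.
\]
All other eigenvalues have modulus at most $t-\tau/2$. Since $\Gamma_\tau\ge I$, each $\omega$ has the same sign as the corresponding eigenvalue of the middle factor, and at least the same modulus. So there is $c'>0$, independent of $\tau$, such that the largest $\omega$ passes from below $-c'$ to above $c'$ as $s$ varies, while the others stay below $-c'$. Fixing a small $\tau$ proves the claim.

Finitely many such families cover the remaining values of $t\le r$. For these bumps we let $x_t$ be a maximum point of the modulus of the dominant eigenfunction. Then (i)--(iii) follow from the Hopf lemma, Lemma \ref{lemm_poly} and compactness.
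\end{proof}

\subsection{Attaching a bump}

Suppose that a domain $D$ coincides with $H$ in the ball $|x|<R$, and that a bump $B$ coincides with $H$ outside the ball $|x|<\delta R$. Let $D\#B$ be the domain which equals $B$ for $|x|<R$ and equals $D$ elsewhere.

\begin{lemm}\label{lemm_glue}
Suppose that the eigenvalues of $D$, $B$ and $D\#B$ have modulus at most $1-1/N$. Let $\eta\ge2/N$. Suppose that $D$ and $B$ have no eigenvalues within $1/N$ of $\pm\eta$, and that their eigenvalues with $|\lambda|>\eta$, taken together, are simple and $1/N$ apart. Let $\delta\le N^{-C}$.

Then every eigenvalue of $D\#B$ with $|\lambda|\ge1/N$ is within $N^C\delta^{1/2}$ of an eigenvalue of $D$ or $B$. For the eigenvalues with $|\lambda|>\eta$ this is a bijection, counting multiplicities, and the corresponding normalized eigenfunctions differ by at most $N^C\delta^{1/2}$ in $\Hcal$, up to sign. Among these eigenfunctions, those of $B$ have energy at most $N^C\delta$ in $|x|>R$, and those of $D$ have energy at most $N^C\delta$ in $|x|<\delta R$.
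\end{lemm}

\begin{proof}
Write $T_B=T_H+W$ and $T_D=T_H+Z$. Then $T:=T_{D\#B}=T_H+W+Z$. Identify $\Hcal$ with the space of gradient fields in $L^2$, and let $P$ be the orthogonal projection onto this space. Then $T_H=P\kappa_HP$, $W=PwP$ and $Z=PzP$, where $w$ and $z$ are bounded functions supported in $|x|\le\delta R$ and $|x|\ge R$.

The kernel of $P$ is $O(|x-y|^{-3})$. So the part of $P$ which maps $\{|x|>Ks\}$ to $\{|x|<s\}$ has Hilbert-Schmidt norm at most $CK^{-3/2}$ for $K\ge2$. Inserting cut-offs at the radii $\delta^{2/3}R$ and $\delta^{1/3}R$, we obtain
\begin{equation}\label{eq_words}
\|wP(\kappa_HP)^jz\|\le C\delta^{1/2}\qquad(j=0,1,2).
\end{equation}
Put $f(\lambda)=\lambda-\lambda^3$, so that $f(T_H)=0$. Expanding the products and using \eqref{eq_words}, we find
\[
\|f(T)-f(T_B)-f(T_D)\|+\|f(T_B)Z\|+\|f(T_D)W\|\le C\delta^{1/2}.
\]

Let $Tu=\lambda u$ with $\|u\|=1$ and $1/N\le|\lambda|<1$. Put $u_B=f(T_B)u/f(\lambda)$ and $u_D=f(T_D)u/f(\lambda)$. Then $(T_B-\lambda)u_B=-f(T_B)Zu/f(\lambda)$, and similarly for $u_D$. Hence
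\[
\|u-u_B-u_D\|+\|(T_B-\lambda)u_B\|+\|(T_D-\lambda)u_D\|\le N^C\delta^{1/2}.
\]
So $\lambda$ is close to an eigenvalue of $B$ or $D$. If $|\lambda|>\eta$, the separation hypothesis shows that $u$ is close to the corresponding eigenfunction. By orthogonality the correspondence is injective.

Conversely, if $T_Bu=\lambda u$, then $(T-\lambda)u=Zf(T_B)u/f(\lambda)$ is small, and similarly for $D$. This proves surjectivity. The energy bounds follow in the same way, on replacing $z$ or $w$ in \eqref{eq_words} by a characteristic function.
\end{proof}

\section{Proof of Theorem \ref{theo_main}}\label{sec_proof}

\subsection{The inductive step}

An $(\eta,N)$-configuration is called \emph{matched} if it consists of $m$ domains $D_i=F_i(\Omega_i)$ which have the same set $\mathcal T$ of upper eigenvalues, and
\begin{equation}\label{eq_B}
\Bcal=\Big\{(\beta_{i,t})_{1\le i\le m,\ t\in\mathcal T}:\ \sum_{i=1}^m\beta_{i,t}=0\text{ for each }t\Big\}.
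\end{equation}
For this $\Bcal$, the constraint vector vanishes exactly when corresponding eigenvalues are equal.

\begin{prop}\label{prop_step}
Let $r<1$. There is a constant $C_*>1$, depending only on $m$ and $r$, with the following property. Let $D_1,\dots,D_m$ be a matched $(\eta,N)$-configuration whose lower eigenvalues have modulus at most $r-1/N$. Then there is a matched $(\eta',N^{C_*})$-configuration $\Phi_1(D_1),\dots,\Phi_m(D_m)$ with $\eta'\le1/N$. The diffeomorphisms $\Phi_i$ satisfy $\|\nabla\Phi_i-I\|_\infty\le C\eta$, and they are compositions of diffeomorphisms supported in balls of total diameter at most $1/N$.
\end{prop}

\begin{proof}
Let $M=N^{C_1}$, where $C_1$ is large.

\medskip\noindent\emph{Step 1. Choice of the bumps.}
We apply Proposition \ref{prop_split} with $M$ in place of $N$, and keep the notation $D_i$ for the result. The domains are still matched. Their lower eigenvalues with $|\lambda|\ge1/(2N)$ are simple and $M^{-C}$ apart. We call these numbers \emph{pending}. There are at most $N^C$ of them, with $C$ independent of $C_1$.

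We form $m$ groups of domains, the $i$-th group consisting at first of $D_i$ alone. For each pending value $t$, we add one bump with dominant eigenvalue $t$ to each of the $m-1$ groups in which $t$ does not occur. The other eigenvalues of this bump with $|\lambda|\ge1/(2N)$ are called its \emph{tail}, and they become pending in their turn.

The bump is obtained as follows. Fix $\theta_1\in(\theta,1)$. By Proposition \ref{prop_model} and \eqref{eq_dist}, the single bump $B_t$, with the marked point $x_t$ and with $\Bcal=\Rbb$, is a $(\theta_1|t|,M)$-configuration. We apply Proposition \ref{prop_split} to it, taking for $Y$ the set of all pending values produced so far. The resulting bump has the dominant eigenvalue $t$ exactly. Its tail consists of simple eigenvalues which are $M^{-C}$ apart from each other and from $Y$.

By Proposition \ref{prop_model} and Proposition \ref{prop_split} (iii), the tail satisfies $|\lambda|\le\theta_1|t|$ and $\sum|\lambda/t|^4\le C$. Moreover, for some constant $q$, the symbols of the normalized eigenfunctions at the marked point satisfy
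\begin{equation}\label{eq_marked}
\big|S_t[u_t]-n_t^2S_t(0,1)\big|_t\le C/M,\qquad\big|S_\lambda[u_\lambda]\big|_t\le C|t/\lambda|^q,
\end{equation}
where $n_t^2\ge c$ and $\lambda$ is in the tail. For the second bound we used that the cluster of $B_t$ which gives rise to $\lambda$ has dimension at most $C|t/\lambda|^4$.

For $s\ge4$ we have
\begin{equation}\label{eq_tail}
\sum_{\lambda\text{ in the tail}}|\lambda/t|^s\le C\theta_1^{\,s-4}.
\end{equation}
Choose $s$ so that the right side is at most $1/(2m)$. Then the sum of $|t|^s$ over one generation of pending values is at most half of that over the previous generation. Since $|t|\ge1/(2N)$, the process stops after producing at most $N^{C_0}$ pending values, with $C_0$ independent of $C_1$. In particular $\#Y\le M$ throughout.

Choose $\eta'\in[1/(2N),1/N]$ at distance at least $N^{-C_0-2}$ from the endpoints and from the moduli of all pending values. Discard the bumps with $|t|<\eta'$. All the groups now have the same set $\mathcal T'$ of eigenvalues with modulus above $\eta'$. Each element of $\mathcal T'$ occurs exactly once in each group, and these elements are $M^{-C}$ apart.

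\medskip\noindent\emph{Step 2. Verification of (C2).}
Consider the family of all the $D_i$ and all the bumps, with all their marked points. Let $\Bcal'$ be given by \eqref{eq_B} with $\mathcal T'$ in place of $\mathcal T$, where $i$ now labels the groups. We claim that this is an $(\eta',M^C)$-configuration. Only (C2) needs a proof.

Let $\beta\in\Bcal'+i\Bcal'$ and $|\mu|\le\eta'$, and let $d$ be the maximum in (C2). For a bump $B$, let $t_B$ be its dominant eigenvalue and let $\beta_B$ be the corresponding component of $\beta$. We say that $B'$ is a child of $B$ if $t_{B'}$ is in the tail of $B$. By the definition of $\Bcal'$, the component of $\beta$ at a pending value, in the domain which produced this value, is minus the sum of $\beta_{B'}$ over the $m-1$ bumps added for it.

By \eqref{eq_dist} and \eqref{eq_marked}, if $C_1$ is large enough, then at the marked point of $B$ we have
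\[
\dist_{t_B}\big(S_{t_B}[u_{t_B}],\Sigma_\mu\big)\ge cN^{-C_0-2}.
\]
If $B$ has a child, then $\eta'\le\theta_1|t_B|$, and this distance is at least $c$. Since $\Sigma_\mu$ is a complex cone, we conclude in both cases that
\[
|\beta_B|\le N^Cd+C\sum_{B'\text{ child of }B}|t_B/t_{B'}|^q\,|\beta_{B'}| .
\]
Put $\beta^*=\max_B|t_B|^{-s-q}|\beta_B|$. By \eqref{eq_tail}, for a sufficiently large fixed $s$ we obtain $\beta^*\le N^Cd+\beta^*/2$. So all the components of $\beta$ with $t\in\mathcal T'\setminus\mathcal T$ are at most $N^Cd$. Their contribution at the marked points of the $D_i$ is at most $M^Cd$. Condition (C2) for $D_1,\dots,D_m$ then bounds the remaining components by $M^Cd$. This proves the claim.

\medskip\noindent\emph{Step 3. Attaching the bumps.}
Take the sites and the map $J$ of \eqref{eq_J} for the configuration of Step 2. Roughen it with the parameters $Jz$, where $z\in\Bcal'$ and $|z|\le1$, and with $\tau=M^{-C}$. We obtain a continuous family of $(\eta',M_1)$-configurations, where $M_1$ is a power of $M$. By \eqref{eq_change}, the constraint vector is within $\tau^{13}/4$ of $\tau^{13}z$. We take $M_1\ge\tau^{-13}$, and so large that the upper eigenvalues in each group are $1/M_1$ apart.

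On each $\p D_i$ choose a point at distance at least $1/M_1$ from the sites and the marked points. Near this point, write the boundary as the graph of a function $\phi$ over the tangent plane. Let $\chi$ be a cut-off function equal to $1$ on the ball of radius $2$. The map $x\mapsto x-\chi(x/R)\phi(x')e_3$ makes the boundary flat in the ball of radius $R$, and its derivative is within $M_1^CR$ of the identity.

In this ball choose disjoint balls of radius $R/M_1$, centered on the flat disc, one for each bump of the $i$-th group. Reduce the bumps by the factor $\ell=\delta R/(2M_1^2)$ and attach them one at a time. Let $D_i(z)$ be the resulting domain. The bi-Lipschitz constants of all the domains which occur are at most $M_1^C$, independently of $R$ and $\delta$. So Lemma \ref{lemm_poly} (i) gives the first hypothesis of Lemma \ref{lemm_glue}, with a power of $M_1$ in place of $N$.

We take $R$ and $\delta$ to be high negative powers of $M_1$, and apply (P) and Lemma \ref{lemm_glue} repeatedly. The upper eigenvalues and eigenfunctions of $D_i(z)$ are then those of the $i$-th group, up to errors of at most $M_1^C(R+\delta^{1/2})$, and (C1) holds with $2M_1$. So the constraint vector of $D_1(z),\dots,D_m(z)$ is within $\tau^{13}/2$ of $\tau^{13}z$. It is continuous in $z$, and therefore it vanishes for some $z$. We fix this $z$.

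We keep all the marked points. Near a marked point of the $i$-th group, $D_i(z)$ coincides with the member which carries that point. This holds in a ball of radius $M_1^{-2}$, in the coordinates of that member. We use Lemma \ref{lemm_glue}, Lemma \ref{lemm_poly} (iii) and \eqref{eq_interp} in these coordinates. They show that the symbols at the point agree with the previous $S_k$, including those defined to be zero, up to $M_1^C(R+\delta^{1/2})^{1/3}$. Returning to the actual coordinates multiplies all the symbols on a bump by $\ell^{-3}\ge1$. So (C2) holds with $2M_1$.

Finally, $D_i(z)$ is the image of the original domain under a composition $\Phi_i$ of the roughenings, the flattening, and the reduced diffeomorphisms which define the bumps. The last ones have disjoint supports. Their derivatives are within $C\eta$ of the identity, because $|t_B|\le\eta$. The derivatives of the other maps are within $1/M$ of the identity. All the parameters are powers of $N$, so $\Phi_i\circ F_i$ makes $D_i(z)$ an $N^{C_*}$-regular domain for some $C_*$.
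\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{theo_main}]
For large $N_0$, the domains $\Omega_1,\dots,\Omega_m$ form a matched $(1,N_0)$-configuration, since there are no upper eigenvalues. We apply Proposition \ref{prop_step}, with $r<1$ larger than the moduli of all their eigenvalues. This gives a matched $(\eta_1,N_1)$-configuration with $\eta_1\le1/N_0$.

From then on we apply the proposition with $r=1/2$, so that $C_*$ depends only on $m$. We obtain matched $(\eta_j,N_j)$-configurations $D_i^j=F_i^j(\Omega_i)$, $j\ge1$, with
\[
N_{j+1}=N_j^{C_*},\qquad\eta_{j+1}\le1/N_j,\qquad F_i^{j+1}=\Phi_i^j\circ F_i^j,\qquad\|\nabla\Phi_i^j-I\|_\infty\le C\eta_j .
\]
Since $\sum\eta_j$ is small, the maps $F_i^j$ are bi-Lipschitz uniformly in $j$. For $j\ge2$ we have
\[
\|F_i^{j+1}-F_i^j\|_{C^1}=O(N_{j-1}^{-1}),\qquad\|F_i^{j+1}-F_i^j\|_{C^2}=O\big(N_{j-1}^{C_*^2}\big).
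\]
By interpolation, $F_i^j$ converges in $C^{1,\alpha}$ for every $\alpha<1/(1+C_*^2)$. The limit $F_i$ is bi-Lipschitz, so it is a $C^{1,\alpha}$ diffeomorphism. The balls in which points are moved have total diameter at most $\sum_{j\ge0}1/N_j$, and this is less than $\varepsilon$ if $N_0$ is large. The same sum bounds $|F_i(x)-x|$.

The derivative of $F_i\circ(F_i^j)^{-1}$ tends to the identity uniformly. By Lemma \ref{lemm_poly} (i), all eigenvalues stay away from $\pm1$, uniformly in $j$. So (P) implies that the $k$-th largest positive eigenvalue of $D_i^j$ converges to that of $F_i(\Omega_i)$, where a missing eigenvalue is counted as $0$. For different $i$, these eigenvalues of $D_i^j$ differ by at most $\eta_j$, and $\eta_j\to0$. The same is true of the negative eigenvalues. Hence the domains $F_i(\Omega_i)$ have the same eigenvalues with the same multiplicities, and they are isospectral by \eqref{eq_TK}.
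\end{proof}

\appendix

\section{Polynomial estimates}

In this appendix we prove Lemma \ref{lemm_poly}. The arguments are standard. What matters is that the constants depend polynomially on $N$.

\begin{proof}[Proof of Lemma \ref{lemm_poly}]
(i) Let $U$ be $D$ or its exterior. For every $u\in\Hcal$ there is $v\in\Hcal$ with $\nabla v=\nabla u$ in $U$ and $\|v\|\le N^C\|\nabla u\|_{L^2(U)}$. This follows from the extension theorem for $D_0$ and composition with $F$. The difference $u-v$ is in the eigenspace of $T_D$ for $1$ or $-1$. If $u$ is a normalized eigenfunction with $|\lambda|<1$, then it is orthogonal to $u-v$, and so $\|v\|\ge1$. The interior and exterior energies of $u$ are $(1\mp\lambda)/2$, and (i) follows.

(iii) Away from $\p D$ the function $u$ is harmonic. In a ball of radius $N^{-C}$ centered on $\p D$, we flatten the boundary. The equation becomes $\nabla\cdot(\kappa_H-\lambda)A\nabla u=0$. The matrix $A$ extends to $\Rbb^3$ with $|A-I|\le1/(4N)$ and with derivatives up to order $8$ bounded by $N^C$. The spectrum of $T_H$ is $\{0,\pm1\}$. So the form $\int(\kappa_H-\lambda)A\nabla u\cdot\nabla v$ defines an invertible operator on $\Hcal$, whose inverse has norm at most $2N$.

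We use this in place of coercivity in the method of difference quotients. It bounds the tangential derivatives of $u$ up to order $3$ in $H^1$ of a smaller ball by $N^C\|\nabla u\|_{L^2(U)}$, after a constant is subtracted from $u$. The normal derivatives on each side are recovered from the equation. The embedding $H^4\subset C^2$ gives (iii).

(ii) In local graph coordinates, Taylor's formula writes the NP kernel as $|x'-y'|^{-1}$ times a smooth function of $x'$, $|x'-y'|$ and $(x'-y')/|x'-y'|$. So on the part $|x|,|y|\le3N$ of the boundary, $\Kcal^*$ is a pseudodifferential operator of order $-1$, and its kernel is bounded by $N^C|x-y|^{-1}$.

If $D$ is a bump, the kernel vanishes for $|x|,|y|\ge N$. It is smooth and $O(N|x|^{-3})$ for $|y|\le N$, $|x|\ge2N$. It is smooth and $O(|y|^{-2})$ for $|x|\le N$, $|y|\ge2N$. Its derivatives decay at least as fast. In all cases $\Kcal^*$ is compact on the densities of finite energy, so $T_D$ is compact on $\Hcal_D$ by \eqref{eq_TK}.

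The density $\varphi$ of an eigenfunction is bounded by (iii). For a bump, the equation $\lambda\varphi=2\Kcal^*[\varphi]$ then gives $\varphi=O(|x|^{-3})$, so that $\varphi\in L^2(\p D)$. More precisely, for normalized eigenfunctions with $|\lambda|\ge1/N$,
\begin{equation}\label{eq_density}
|\varphi(x)|\le N^C(1+|x|)^{-3}.
\end{equation}
As in \cite{FKM}, we now iterate the kernel. The kernel of $(\Kcal^*)^2$ has at most a logarithmic singularity, and its Hilbert-Schmidt norm on $L^2(\p D)$ is at most $N^C$. Weyl's inequality gives $\sum\lambda^4\le N^C$.

(iv) Let $w=\sum c_ku_k$ with orthonormal eigenfunctions $u_k$. Then $2n[w]$ is the jump of the normal derivative of $w'=\sum\sqrt{1-\lambda_k^2}\,c_ku_k$. The trace map $\Hcal\to L^4(\p D)$ has norm at most $N^C$. By Green's formula and (i),
\[
\|w\|\le N^C\|w'\|\le N^C\|n[w]\|_{L^{4/3}(\p D)}.
\]
By (ii) and \eqref{eq_density}, the part $|x|>R$ contributes at most $N^CR^{-3/2}\|w\|$ to the right side. It can be absorbed if $R$ is a large power of $N$, and (iv) follows.
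\end{proof}

\end{document}
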